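\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\DeclareMathOperator{\tc}{{\sf TC}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Collision-free motion planning in high dimensions]
{Topological complexity of collision-free motion planning on manifolds of high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen and Farber found that forbidding collisions roughly halves the topological complexity of moving $n$ points on a surface of high genus. We show that a saving proportional to the dimension also occurs in high dimensions. If a closed stably almost complex $d$-manifold has an $e$-connected map, $2\le e<d$, to a simply connected space with even polynomial cohomology, then its configuration space has topological complexity at most $(d-\frac{e-2}{3})n+o(n)$. On complex projective spaces of large dimension, asymptotically between one third and one half of the complexity is saved. In contrast, on simply connected projective varieties with torsion-free homology which fiber over a line, the saving is two per point. The proof uses a depth estimate from commutative algebra, complex cobordism, and the nilpotence theorem.
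\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A motion planner for a path-connected space $X$ is a rule which joins any two points of $X$ by a path. Unless $X$ is contractible, no such rule is continuous. Farber \cite{Fa} proposed counting the continuous pieces that are needed.

\begin{defn}
The \emph{topological complexity} $\tc(X)$ is the least number of open sets covering $X\times X$ over each of which the endpoint fibration $X^{[0,1]}\to X\times X$ has a continuous section.
\end{defn}

For $n$ labeled particles which move in a manifold $M$ and may not collide, the relevant space is
\[
F(M,n)=\{(x_1,\dots,x_n)\in M^n \mid x_i\ne x_j \text{ whenever } i\ne j\}.
\]
Its topological complexity is known for Euclidean spaces \cite{FY,FG} and for orientable surfaces \cite{CF}; see \cite{GG} for a sequential version of the latter result. Much less is known for closed manifolds of higher dimension. For the complex projective space $\PP^m$, the case $n=2$ is treated in \cite{IZ}.

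Cohen and Farber \cite{CF} proved that $\tc(F(\Sigma,n))=2n+3$ for a closed orientable surface of genus at least two, whereas $\tc(\Sigma^n)=4n+1$. They drew attention to the fact that the constrained problem is the easier one. On a surface, this can be read either as a bounded saving per particle or as the saving of a fixed fraction. The two readings differ in high dimensions, and we show that both occur. Our main result is the following.

\begin{theo}
Let $M$ be a closed stably almost complex manifold of dimension $d$. Let $B$ be a simply connected CW complex of finite type whose integral cohomology is a polynomial ring on a finite nonempty set of generators of even degree. If there is an $e$-connected map $f\colon M\to B$ with $2\le e<d$, then
\[
\tc(F(M,n))\le \Bigl(d-\frac{e-2}{3}\Bigr)n+o(n)\qquad\text{as } n\to\infty.
\]
\end{theo}

Let $X$ be a simply connected smooth projective variety of complex dimension $m\ge3$. When collisions are allowed, the complexity is $\tc(X^n)=2mn+1$, see \cite{FTY}. When they are forbidden, we obtain the following bounds on every limit point of the sequence $\tc(F(X,n))/n$.
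\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
X&\text{lower}&\text{upper}\\ \hline
\PP^m& 2\lfloor (m-1)/2\rfloor & (4m+3)/3\\
\text{any complete intersection}& 2\lfloor (m-1)/2\rfloor & (5m+2)/3\\
\text{fibered over $\PP^1$, torsion-free homology}&2m-2&2m-2
\end{array}
\]
In the last row, $\tc(F(X,n))$ itself is determined to within two. In the first two rows we do not determine the exact rate of growth.

The upper bounds in \cite{CF} come from homotopy dimension and product decompositions. For simply connected $M$, homotopy dimension only gives $\tc(F(M,n))\le(d-1)n+O(1)$. We instead deform the map $F(M,n)\to B^n$ into a skeleton of dimension about $(d-e/3)n$. The obstructions to this occupy a range of degrees which grows linearly with $n$. We show that they vanish in complex cobordism, and then pass from cobordism to homotopy at a cost of $o(n)$.

The general tools are collected in \S\ref{sec:prelim}. An algebraic vanishing theorem is proved in \S\ref{sec:forests} and applied to the cobordism obstruction in \S\ref{sec:cobordism}. The main theorem is proved in \S\ref{sec:compression}, and the table is established in \S\ref{sec:varieties}.

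\section{Preliminaries}\label{sec:prelim}

We use the unnormalized Lusternik--Schnirelmann category, so a point has category $1$. By \cite{Fa},
\begin{equation}\label{eq:cat}
\tc(X)\le 2\cat(X)-1.
\end{equation}
Moreover, $\tc(X)>k$ if some product of $k$ classes $\bar u=u\otimes1-1\otimes u$ is nonzero in $H^*(X;\k)^{\otimes2}$, where $\k$ is a field.

The first lemma turns a deformation into a skeleton into a bound on category. It is a variant of estimates of Dranishnikov \cite{Dr} and Oprea and Strom \cite{OS}.

\begin{lemma}\label{lem:cat}
Let $Y$ be a connected finite simplicial complex of dimension at most $L$, and let $Z$ be a connected CW complex with cells in even dimensions only. Suppose that $g\colon Y\to Z$ is $e$-connected, $e\ge2$, and is homotopic to a map into the $D$-skeleton, $D\le L$. Then
\[
\cat(Y)\le \frac D2+\frac{L-D}{e}+2.
\]
\end{lemma}

\begin{proof}
Put $c=\lfloor D/2\rfloor$ and $w=\lceil D/2+(L-D)/e\rceil$. The $D$-skeleton of $Z$ has category at most $c+1$, so $Y$ is covered by $c+1$ open sets on which $g$ is null-homotopic. By Ostrand's lemma \cite{Os,Dr}, this cover extends to an open cover $U_0,\dots,U_w$ in which every point misses at most $c$ sets, each new set being a disjoint union of open subsets of the old ones. Thus $g$ is null-homotopic on each $U_k$. Subdivide $Y$ so that every simplex lies in all but at most $c$ of the $U_k$.

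Let $K_k$ be the union of the $1$-skeleton of $Y$ and the simplices of dimension less than $e$ contained in $U_k$. Since $Z$ is simply connected, $g|K_k$ is null-homotopic. Hence the inclusion $K_k\to Y$ factors through the homotopy fiber of $g$. This fiber is $(e-1)$-connected, so $K_k$ is contractible in $Y$.

The diagonal $Y\to Y^{w+1}$ has a cellular approximation which sends each simplex $\sigma$ into $\sigma^{w+1}$. Consider a cell $\tau_0\times\dots\times\tau_w$ of $\sigma^{w+1}$ with $\tau_k\not\subset K_k$ for all $k$. Every $\tau_k$ has dimension at least $2$, and all but $c$ of them have dimension at least $e$. So the cell has dimension at least $2c+e(w+1-c)>L$. Therefore the approximation lands in $\bigcup_k\{y\mid y_k\in K_k\}$. Pulling back regular neighborhoods of the $K_k$ gives $\cat(Y)\le w+1$.
\end{proof}

We write $\bS$ for the sphere spectrum, and call a spectrum $k$-connective if its homotopy groups vanish below degree $k$. For a parametrized spectrum $Q$ over $Y$, let $\Gamma(Y;Q)$ be its spectrum of sections and $Y^Q$ its homotopy colimit \cite{MS}. We use the same letter for pullbacks of $Q$.

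Given a fibration $E\to Y$, let $Q$ be the fiberwise cofiber of $\Sigma^\infty_+E_y\to\bS$. The map $\bS\to Q$ defines the \emph{Euler class} in $\pi_0\Gamma(Y;Q)$. We need two standard facts.
\begin{enumerate}
\item[(E1)] If $E\to Y$ is $D$-connected and $\dim Y\le 2D-1$, then the fibration has a section if and only if its Euler class vanishes \cite[\S3]{KW}.
\item[(E2)] Let $W$ be a closed stably almost complex manifold, $A\subset W$ a subpolyhedron, and $Q$ a parametrized spectrum over $W$. Cap product with the fundamental class $[W]$ is an isomorphism
\[
\pi_0\Gamma(W\smallsetminus A;MU\wedge Q)\cong MU_{\dim W}(W^Q,A^Q),
\]
natural in $Q$. This is Poincar\'e--Lefschetz duality, see \cite{MS}.
\end{enumerate}

Call a map of spectra \emph{$MU$-null} if its smash product with $MU$ is null-homotopic. The next statement is a quantitative consequence of the nilpotence theorem \cite{DHS,HS}. It goes back to Hopkins and Smith, and we use the form given by Mathew \cite{Ma}.

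\begin{proposition}\label{prop:nil}
For each $\delta>0$ and all sufficiently large $k$, the following holds. If $T$ is $(-k)$-connective, then any map $x\colon\bS\to T$ which is a composite of at least $\delta k$ maps, each of them $MU$-null, is null-homotopic.
\end{proposition}

\begin{proof}
It suffices to argue locally at each prime $p$. Let $I$ be the fiber of $\bS_{(p)}\to BP$. Then $x$ lifts to $I^{\wedge j}\wedge T$ with $j\ge\delta k$. The spectrum $I$ is $(2p-3)$-connective, so the lift vanishes if $(2p-3)\delta>1$. This leaves finitely many primes. For a fixed prime, the least $j$ for which
\[
I^{\wedge j}\wedge\tau_{\le k}\bS_{(p)}\longrightarrow\tau_{\le k}\bS_{(p)}
\]
is null-homotopic is $o(k)$, by \cite{Ma}. Since $\pi_0T\cong\pi_0(T\wedge\tau_{\le k}\bS)$, the claim follows.
\end{proof}

\section{Labeled forests}\label{sec:forests}

A \emph{forest} on $\{1,\dots,n\}$ will mean a set $\varphi$ of edges $(l,j)$, $l<j$, in which each $j$ is the larger endpoint of at most one edge. Let $|\varphi|$ be the number of edges, and let $\pi(\varphi)$ be the set of trees of $\varphi$, including isolated vertices. The root of a tree is its least vertex.

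Let $A=\k[t_1,\dots,t_r]$, where $r\ge1$ and the variables have fixed positive even degrees. Define a cochain complex
\[
K^q(n)=\bigoplus_{|\varphi|=q}A^{\otimes\pi(\varphi)}.
\]
The differential adds an edge in all possible ways, with the usual simplicial signs, and multiplies the labels of the two trees that are joined. It preserves the \emph{internal degree}, that is, the sum of the degrees of the labels. Complexes of this kind occur in the work of Bendersky and Gitler \cite{BG}, and in dual form in that of Totaro \cite{To}.

\begin{theorem}\label{thm:vanishing}
Fix $C,\eta>0$. For all sufficiently large $n$, independently of the field $\k$, the group $H^q(K(n))$ vanishes in internal degrees at most $Cn$ whenever $q\le(\frac12-\eta)n$.
\end{theorem}

\begin{proof}
Choose an integer $c>2C/\eta$, and let $\rho=\dim A_{\le c}$. Call the first $a=\lfloor n/2\rfloor$ vertices \emph{early} and the other $b=n-a$ vertices \emph{late}. Filter $K(n)$ by the number of edges joining two vertices of the same kind. It suffices to prove the vanishing for the associated graded complex.

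This complex is a direct sum indexed by pairs consisting of a forest on the early vertices and a forest on the late vertices. Fix such a pair, with $a'$ and $b'$ trees respectively. Let $R=A^{\otimes a'}$, the coordinate ring of $a'$ points of affine $r$-space. The remaining differential joins the root of a late tree to any of the $a$ early vertices. So the summand is
\[
V^{\otimes_R b'},\qquad V=[\,R\otimes A\longrightarrow R^{a}\,],
\]
shifted up by $(a-a')+(b-b')$. Here $V$ lies in degrees $0$ and $1$, and the $l$-th component of its differential evaluates a polynomial at the point corresponding to the tree containing $l$.

The subcomplex $V_0=[R\otimes A_{\le c}\to R^a]$ has quotient $R\otimes A_{>c}$, placed in degree $0$. Hence $V^{\otimes b'}$ is filtered by complexes
\[
V_0^{\otimes_R s}\otimes (A_{>c})^{\otimes(b'-s)}.
\]
Only those with $s\ge b'-Cn/c$ contribute in internal degrees at most $Cn$.

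We now use the argument of the acyclicity lemma of Peskine and Szpiro \cite{PS}. Let $Z\subset\operatorname{Spec}R$ be the locus where the differential of $V_0$ has rank less than $\rho$. A geometric point of $Z$ is an $a'$-tuple of points at which some nonzero polynomial of degree at most $c$ vanishes. Counting dimensions in the incidence variety gives $\dim Z\le\rho-1+a'(r-1)$. Thus $Z$ has codimension greater than $a'-\rho$.

The complex $P=V_0^{\otimes_R s}$ consists of finitely generated free modules in degrees $0,\dots,s$. Away from $Z$, the differential of $V_0$ is split injective, so $H^i(P)$ is supported on $Z$ for $i<s$. In this range, $H^i(P)$ therefore equals the local hypercohomology group $H^i_Z(P)$. Since $R$ is Cohen--Macaulay, $H^i_Z(R)$ vanishes below the codimension of $Z$, and hence so does $H^i_Z(P)$. We conclude that $H^i(P)=0$ for $i<\min(s,a'-\rho)$.

Restoring the shift, we obtain vanishing for
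\[
q<\min(b-Cn/c,\ a-\rho).
\]
The right side exceeds $(\frac12-\eta)n$ when $n$ is large.
\end{proof}

\begin{remark}\label{rem:integral}
For $B$ as in the main theorem, consider the chain complex with terms $\bigoplus_{|\varphi|=q}H_*(B^{\pi(\varphi)};\Z)$, whose boundary deletes an edge and applies the diagonal map. It is finitely generated and free in each internal degree, and its dual over any field is $K(n)$. By the universal coefficient theorem, it is exact in the range of Theorem \ref{thm:vanishing} after tensoring with any abelian group.
\end{remark}

\section{The cobordism obstruction}\label{sec:cobordism}

In this section and the next, $f\colon M\to B$ is as in the main theorem. We take $B$ to have cells in even dimensions only. Let $E_D\to B^n$ be the fibration of paths in $B^n$ which end in the $D$-skeleton. A section of its pullback along a map $Y\to B^n$ is a deformation of that map into the $D$-skeleton. The fibration is $D$-connected, so the associated parametrized spectrum $Q_D$ has $(D+1)$-connective fibers.

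\begin{theorem}\label{thm:MU}
Fix $0<\eta<\frac13$. Put $h=\lfloor(\frac13-\eta)n\rfloor$ and $D=dn-eh$. For all sufficiently large $n$, the Euler class of the pullback of $E_D$ to $F(M,n)$ vanishes in $\pi_0\Gamma(F(M,n);MU\wedge Q_D)$.
\end{theorem}

\begin{proof}
Write $Q=Q_D$ and $\Delta=M^n\smallsetminus F(M,n)$. By (E2), we must show that $[M^n]$ maps to zero in $MU_{dn}((M^n)^Q,\Delta^Q)$.

\smallskip
\emph{Step 1: filtration by edges.}
Let $X$ be a diagram of spectra indexed by forests, with maps $X(\varphi)\to X(\psi)$ for $\psi\subset\varphi$. Define $T_{-1}X=0$ and, for $q\ge0$,
\[
T_qX=\operatorname{cofiber}\Bigl(\hocolim_{0<|\varphi|\le q}X(\varphi)\to X(\emptyset)\Bigr).
\]
Forests are the faces of a simplicial complex. Therefore
\[
T_qX/T_{q-1}X\simeq\bigvee_{|\varphi|=q}\Sigma^qX(\varphi),
\]
and the connecting maps make $C_q(X)=\bigoplus_{|\varphi|=q}MU_*X(\varphi)$ a chain complex under the simplicial boundary. We use the following observation.

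\begin{itemize}
\item[$(*)$] If $C_*(X)$ is exact in positions $q\le i$ and internal degrees at most $dn$, then $MU_{dn}(T_iX)\to MU_{dn}(T_{i+1}X)$ is zero.
\end{itemize}

Indeed, a class in $MU_{dn}(T_qX)$ with $q\le i$ determines a cycle in $C_q(X)$. This cycle is a boundary, so in $T_{q+1}X$ the class agrees with one coming from $T_{q-1}X$. Now descend on $q$.

\smallskip
\emph{Step 2: a tower between $M$ and $B$.}
For $i\ge0$ put
\[
X_i(\varphi)=\holim_{S\subset\pi(\varphi),\ |S|<i}\Sigma^\infty_+\bigl(M^S\times B^{\pi(\varphi)\smallsetminus S}\bigr),
\]
where the maps to smaller $S$ are given by $f$. This is a diagram in $\varphi$. If $\psi\subset\varphi$, a subset $S'\subset\pi(\psi)$ has an image $S\subset\pi(\varphi)$ with $|S|\le|S'|$, and the diagonals together with $f$ map the term indexed by $S$ to the term indexed by $S'$. We have $X_0=0$ and $X_{n+1}(\varphi)\simeq\Sigma^\infty_+M^{\pi(\varphi)}$. The fiber of $X_{i+1}\to X_i$ is
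\[
L_i(\varphi)\simeq\bigvee_{|S|=i}\overline M^{\wedge S}\wedge\bigl(B^{\pi(\varphi)\smallsetminus S}\bigr)_+,
\qquad \overline M=\operatorname{fiber}(\Sigma^\infty_+M\to\Sigma^\infty_+B).
\]

All the spaces involved map compatibly to $B^n$. Replacing $\Sigma^\infty_+(-)$ by $(-)^Q$ gives diagrams $X_i^Q$ and $L_i^Q$, with maps $X_i\to X_i^Q$. The fiber of $f$ is $(e-1)$-connected. Hence each summand of $L_i^Q(\varphi)$ is a homotopy colimit, over $B^{\pi(\varphi)}$, of smash products of a fiber of $Q$ with $i$ spectra that are $e$-connective. It follows that the fiber of $X^Q_{n+1}\to X_h^Q$ is $(eh+D+1)$-connective. As $eh+D=dn$, the map
\[
MU_{dn}(T_nX^Q_{n+1})\longrightarrow MU_{dn}(T_nX_h^Q)
\]
is injective.

For $\varphi\ne\emptyset$, the diagonal $M^{\pi(\varphi)}\subset M^n$ lies in $\Delta$. So the quotient map $(M^n)^Q\to(M^n)^Q/\Delta^Q$ factors through $T_nX_{n+1}^Q$. It therefore suffices to show that $[M^n]$ maps to zero in $MU_{dn}(T_hX_h)$.

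\smallskip
\emph{Step 3: exactness of the layers.}
We claim that, for large $n$ and all $i<h$, the complex $C_*(L_i)$ is exact in positions $q\le i$ and internal degrees at most $dn$.

To the summand indexed by $(\varphi,S)$, associate the set $U$ of vertices of the trees in $S$. Deleting an edge outside $U$ preserves $S$ and applies the diagonal of $B$. Deleting an edge inside $U$ cuts a tree of $S$ in two. The only components of the resulting map that can be nonzero are those indexed by sets $S'$ which map bijectively to $S$. Such an $S'$ contains exactly one of the two pieces, so $U$ becomes strictly smaller.

Filter $C_*(L_i)$ by $|U|$. The associated graded complex splits according to $U$ and the forest on $U$. If this forest has $q_0$ edges, the complement of $U$ has $n'=n-i-q_0$ vertices. The corresponding summand has terms
\[
\bigoplus_{\psi}MU_*\bigl(\overline M^{\wedge i}\wedge B_+^{\pi(\psi)}\bigr)
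\]
in position $q_0+|\psi|$, where $\psi$ runs over forests on the complement of $U$. Now filter by the skeleta of $B^{\pi(\psi)}$. Since $B$ has only even cells, this filtration splits after smashing with $MU$. The associated graded complex is thus the complex of Remark \ref{rem:integral} on $n'$ vertices, tensored with the non-negatively graded group $MU_*(\overline M^{\wedge i})$.

For $q_0\le q\le i$, we have $n'\ge n/3$ and
\[
\frac{n'}2-(q-q_0)\ \ge\ \frac{n-3i+q_0}{2}\ \ge\ \eta n'.
\]
So Theorem \ref{thm:vanishing}, with $C=3d$, proves the claim.

\smallskip
\emph{Step 4: induction.}
We show that $[M^n]$ maps to zero in $MU_{dn}(T_iX_i)$ for all $i\le h$. This is clear for $i=0$. If it holds for some $i<h$, then the image of $[M^n]$ in $MU_{dn}(T_iX_{i+1})$ comes from $MU_{dn}(T_iL_i)$. By Step 3 and $(*)$, it vanishes in $MU_{dn}(T_{i+1}X_{i+1})$. The case $i=h$ completes the proof.
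\end{proof}

\section{Compression}\label{sec:compression}

\begin{theorem}\label{thm:compression}
For every $\epsilon>0$ and all sufficiently large $n$, the map $F(M,n)\to B^n$ is homotopic to a map into the skeleton of dimension $\lfloor(d-\frac e3+\epsilon)n\rfloor$.
\end{theorem}

\begin{proof}
Fix small numbers $\eta,\delta>0$. Fix a large integer $\nu$ such that Theorem \ref{thm:MU} holds for $\nu$ particles, and let $D=d\nu-e\lfloor(\frac13-\eta)\nu\rfloor$. Choose a finite complex $Y\simeq F(M,\nu)$ of dimension at most $d\nu$, and set $t=d\nu+2$. For a positive integer $N$, put
\[
j=\lfloor\delta N\rfloor,\qquad D'=DN+tj.
\]
We first show that $Y^N\to B^{\nu N}$ deforms into the $D'$-skeleton when $N$ is large.

Write $\Gamma_s=\Gamma(Y;\Sigma^\infty_+E_s)$, the suspension spectrum being formed fiberwise. Since $\dim Y\le t$, the fibration $E_t$ has a section over $Y$. This gives $u\colon\bS\to\Gamma_t$, whose image under
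\[
\Gamma_t\longrightarrow\Gamma_t/\Gamma_D\longrightarrow\Gamma(Y;Q_D)
\]
is the Euler class. The second map has cofiber $\Gamma(Y;Q_t)$, which is $3$-connective. By Theorem \ref{thm:MU}, $u$ therefore vanishes in $MU_0(\Gamma_t/\Gamma_D)$.

Consequently $u$ vanishes in $\pi_0(K\wedge\Gamma_t/\Gamma_D)$ for some finite subcomplex $K\subset MU$ containing the bottom cell. Let $G\to\bS$ be the dual of $\bS\to K$. This map has a section after smashing with $MU$, and there is a commutative square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
G&\longrightarrow&\bS\\
\downarrow&&\ \ \downarrow{\scriptstyle u}\\
\Gamma_D&\longrightarrow&\Gamma_t.
\end{array}
\end{equation}

For $J\subset\{1,\dots,N\}$, let $G_J$ be the $N$-fold smash product with $\bS$ in the positions belonging to $J$ and $G$ in the others. Put
\[
W_i=\operatorname{cofiber}\Bigl(\hocolim_{|J|\le i}G_J\to\bS\Bigr),\qquad W_{-1}=\bS.
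\]
A product of $N$ paths, of which at most $j$ end in the $t$-skeleton and the rest end in the $D$-skeleton, ends in the $D'$-skeleton of $B^{\nu N}$. Taking the $N$-th smash power of \eqref{eq:square}, we see that the Euler class of $E_{D'}$ over $Y^N$ factors as
\begin{equation}\label{eq:chain}
\bS=W_{-1}\to W_0\to\dots\to W_j\to\Gamma(Y^N;Q_{D'}).
\end{equation}

Each map $W_{i-1}\to W_i$ is $MU$-null. To see this, split the arrow $MU\wedge G\to MU$ of $MU$-modules as the sum of the identity of $MU$ and an arrow $G'\to0$. The cube $J\mapsto MU\wedge G_J$ then splits into summands indexed by subsets $H\subset\{1,\dots,N\}$. The summand indexed by $H$ has the constant value $G'^{\wedge H}$ (smash product over $MU$) on the sets $J$ disjoint from $H$, and is zero elsewhere. If $H=\emptyset$, it contributes nothing to $MU\wedge W_i$ for $i\ge0$. If $H\ne\emptyset$, it contributes nothing to $MU\wedge W_{-1}$, and for $i\ge0$ it contributes $\Sigma G'^{\wedge H}$ smashed with the unreduced suspension of the nerve of the poset
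\[
P_i=\{J\mid |J|\le i,\ J\cap H\ne\emptyset\}.
\]
For $i\ge1$ and a fixed $l\in H$, the relations $J\subset J\cup\{l\}\supset\{l\}$ extend the inclusion of the nerve of $P_{i-1}$ in that of $P_i$ over a cone. This proves the assertion.

The target of \eqref{eq:chain} is $(-d\nu N)$-connective, and $j+1\ge\delta N$. By Proposition \ref{prop:nil}, the Euler class vanishes for large $N$. Since $e<d$, we have $D'\ge\frac23d\nu N$, so (E1) applies and gives the required deformation of $Y^N$.

Finally, write $n=\nu N+s$ with $0\le s<\nu$. The map $F(M,n)\to B^n$ factors through $F(M,\nu)^N\times M^s$. For large $n$, it therefore deforms into the skeleton of dimension
\[
D'+ds\ \le\ \Bigl(d-\frac e3+e\eta+\frac e\nu+2d\delta\Bigr)n+d\nu.
\]
The theorem follows on choosing $\eta$ and $\delta$ small and $\nu$ large.
\end{proof}

\begin{proof}[Proof of the main theorem]
The inclusion $F(M,n)\to M^n$ is $(d-1)$-connected by general position, so $F(M,n)\to B^n$ is $e$-connected. Apply Lemma \ref{lem:cat} with $L=dn$ and with $D$ given by Theorem \ref{thm:compression}. As $\epsilon$ is arbitrary, we get
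\[
\cat(F(M,n))\le\Bigl(\frac d2-\frac e6+\frac13\Bigr)n+o(n).
\]
The result now follows from \eqref{eq:cat}.
\end{proof}

\section{Projective varieties}\label{sec:varieties}

Throughout this section, $X$ is a simply connected smooth projective variety of complex dimension $m\ge3$. We write $\omega$ for a hyperplane class, and $\omega_i$ for its pullback along the $i$-th projection.

\begin{theorem}\label{thm:projective}
For all $n$, we have $\tc(F(X,n))\ge2\lfloor\frac{m-1}2\rfloor n+1$. Moreover,
\[
\tc(F(X,n))\le
\begin{cases}
\frac13(4m+3)n+o(n)&\text{if $X=\PP^m$,}\\[2pt]
\frac13(5m+2)n+o(n)&\text{if $X$ is a complete intersection.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $a=\lfloor\frac{m-1}2\rfloor$, and let $K$ be the $2a$-skeleton of a triangulation of $X$. Since $4a<2m$, there are $n$ perturbations of the inclusion $K\to X$ with pairwise disjoint images. They define a map $K^n\to F(X,n)$. In $H^*(K;\R)^{\otimes2}$, we have
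\[
\bar\omega^{2a}=\pm\binom{2a}{a}\,\omega^a\otimes\omega^a\ne0.
\]
Hence $\prod_i\bar\omega_i^{2a}$ is nonzero in $H^*(F(X,n);\R)^{\otimes2}$, which gives the lower bound.

For the upper bounds, apply the main theorem with $B=\PP^\infty$. For $X=\PP^m$ we may take $e=2m-1$. For a complete intersection we may take $e=m$, by the Lefschetz hyperplane theorem.
\end{proof}

\begin{remark}
The main theorem also applies to the Grassmannian of $k$-planes in $\C^{k+l}$, for $2\le k\le l$, with $B=BU(k)$ and $e=2l+1$. Its configuration spaces thus have topological complexity at most $(2kl-\frac{2l-1}3)n+o(n)$.
\end{remark}

\begin{theorem}\label{thm:fibered}
If $X$ has torsion-free homology and admits a morphism onto $\PP^1$, then
\[
(2m-2)n+1\le\tc(F(X,n))\le(2m-2)n+3.
\]
\end{theorem}

\begin{proof}
The product of $n$ distinct smooth fibers lies in $F(X,n)$, and $\omega^{m-1}$ is nonzero on each fiber. As in the previous proof, $\prod_i\bar\omega_i^{2m-2}\ne0$. This gives the lower bound. By \eqref{eq:cat}, it remains to show that $\cat(F(X,n))\le(m-1)n+2$.

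By Smale's theorem \cite{Sm}, $X$ has a Morse function whose critical points are counted by the Betti numbers. All incidence numbers vanish, so by the Whitney trick there is a Morse--Smale gradient-like field with no trajectories between critical points of adjacent indices. The ascending manifolds are the open cells of a CW structure on $X$ \cite{Qi}. Assign to each point of a cell of codimension $\lambda$ the \emph{level} $\lfloor\lambda/2\rfloor$. Only the top cell has level $0$, and only the single $0$-cell has level $m$. The level strictly increases on passing from a cell to its frontier.

The attaching map of the top cell hits the $0$-cell. So we may identify the characteristic disc of the top cell with a closed half-space together with a point $\infty$, in such a way that $\infty$ maps to the $0$-cell. Fix a direction parallel to the boundary of the half-space, and call the lines in this direction horizontal. For $x\in F(X,n)$, a \emph{cluster} is a maximal set of particles in the top cell which lie on one horizontal line. Put
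\[
\ell(x)=\sum_{i=1}^n\operatorname{level}(x_i)+\sum_{\text{clusters }C}(|C|-1).
\]
Then $0\le\ell(x)\le(m-1)n+1$. Partition $F(X,n)$ into finitely many \emph{pieces} by recording the cell containing each particle, the clusters, and the order of each cluster along its line.

Suppose that a sequence in one piece converges to a point of another. We claim that $\ell$ strictly increases in the limit. A particle outside the top cell which changes its cell gains level, and merging clusters increases $\ell$. If all $s$ particles of a cluster leave the top cell, then their contribution rises from $s-1$ to at least $s$. If some particle of a cluster stays in the top cell, then the others converge to points of the same line or to $\infty$. A particle converging to $\infty$ increases $\ell$ by $m-1$. This proves the claim. Consequently, each piece is open and closed in the corresponding level set of $\ell$.

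Each piece is contractible in $F(X,n)$. In the top cell, slide the particles along their lines until their coordinates in the horizontal direction take fixed distinct values, compatible with the orders of the clusters. Then move the remaining coordinates linearly to constants. At the same time, shrink every other cell within itself to a small disc. These discs may be taken to lie flat in disjoint coordinate balls which miss the final positions of the particles in the top cell. In each ball, lift the particles to distinct heights in a normal direction, and then contract the other coordinates.

Since $F(X,n)$ is connected, each of the $(m-1)n+2$ level sets of $\ell$ is contractible in $F(X,n)$. The category of a metric ANR can be computed from covers by arbitrary subsets \cite{Sr}, so the proof is complete.
\end{proof}

\begin{remark}
The blow-up of $\PP^m$ along a linear subspace of codimension two satisfies the hypotheses of Theorem \ref{thm:fibered}. This single blow-up leaves $\tc(X^n)$ unchanged. It moves the growth rate of $\tc(F(X,n))$ from at most $\frac43m+1$ to exactly $2m-2$.
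\end{remark}

\end{document}
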